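\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{LEMMA}[section]
\newtheorem{theo}[lem]{THEOREM}
\newtheorem{coro}[lem]{COROLLARY}
\newtheorem{prop}[lem]{PROPOSITION}
\newtheorem{definition}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bd}{\partial_\infty}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newenvironment{proof}{\par\noindent{\it Proof.} }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Wild knots in every dimension as limit sets of convex cocompact Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\geq1$ we obtain infinitely many inequivalent wild knots $\Sp^n\hookrightarrow\Sp^{n+2}$ as limit sets of convex cocompact Kleinian groups. In fact every nontrivial tame $n$-knot $K$ can be uniformly approximated by such limit sets. They are limits of connected sums of copies of $K$, they are wild at every point, and their Hausdorff dimension can be taken arbitrarily close to $n$.
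\end{abstract}

\section{Introduction}

A discrete group $\Gamma$ of M\"obius transformations of $\Sp^{n+2}$ acts by isometries on the hyperbolic space $\HH^{n+3}$ bounded by that sphere. Its orbits accumulate on a compact subset $\Lambda(\Gamma)$ of the sphere, the {\it limit set}, and $\Gamma$ is called {\it Kleinian} when the complement $\Omega(\Gamma)$ is nonempty. A limit set can be a topological sphere without being round. In codimension two such a sphere has room to be knotted, and the group then repeats the knotting at all places and all scales. It is natural to ask in which dimensions, and with which knots, this can happen.\\

Wild circles in $\Sp^3$ which are limit sets of geometrically finite groups appear in the work of Maskit \cite{Maskit}, Gromov, Lawson and Thurston \cite{GLT}, Kapovich (see \cite{Kap1}) and Hinojosa \cite{Hin1}. Wild $2$-spheres in $\Sp^4$ were found by Belegradek \cite{Bel} and Hinojosa \cite{Hin2}. Boege, Hinojosa and Verjovsky \cite{BHV} produced infinitely many wild $n$-knots of this kind for each $n\leq5$, and proved wildness for those built from spins of fibered classical knots. Their groups are generated by inversions in spheres which may be tangent, so parabolic elements are allowed. The spheres come from right-angled polyhedra of finite volume in $\HH^{n+3}$, which do not exist in high dimensions \cite{PV}. More recently, Hinojosa, Verjovsky and D\'{\i}az \cite{HVD} constructed wild $n$-knots invariant under a Schottky group for all $n$, but there the limit set is only a Cantor subset of the knot. Reflection groups also give many convex cocompact groups with limit sets of dimension at most three \cite{DLMR}. We know of no earlier wild $n$-knot which is a limit set when $n\geq6$.\\

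In this paper we remove the restrictions on the dimension and on the knot, and we do so without parabolic elements. Given any $n\geq1$ and any nontrivial tame $n$-knot $K$, we construct a convex cocompact group whose limit set is an everywhere wild $n$-knot, as close to $K$ as we wish, and a limit of connected sums of copies of $K$. We also find the homotopy type of its complement, which distinguishes infinitely many of these knots in each dimension. The precise statement is Theorem \ref{main}.\\

We do not use reflections. The group is the fundamental group of a closed piecewise geodesic $(n+1)$-manifold which has one vertex with link $K$ and is locally flat elsewhere. Several ingredients are borrowed. Replacing cubes by arithmetic hyperbolic manifolds cut along hypersurfaces is the idea of Charney and Davis \cite{CD}; our cubes are oblique, and this is what allows an arbitrary knot as a link. The use of very wide collars goes back to Gromov and Thurston \cite{GT}, see also \cite{Ont}. Arguments which combine totally geodesic pieces with wide collars occur in \cite{BC} and \cite{Liu}, and we depend on the separability theorem of Bergeron, Haglund and Wise \cite{BHW}. The description of the limit set by successive substitutions of tangles is modelled on \cite{BHV}, and the proof that it is a sphere is in the spirit of Reifenberg's disk theorem \cite{Rei}.\\

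Section 2 collects the facts we need about knots and hyperbolic space. Section 3 introduces sparse polyhedral complexes and shows that they embed in hyperbolic space. In section 4 we construct the group and prove that its limit set is a knot. Section 5 describes the complement of this knot, and section 6 deduces that it is wild.

\section{Preliminaries}

An {\it $n$-knot} is a subset of $\Sp^{n+2}$ homeomorphic to $\Sp^n$. Two knots are {\it equivalent} if a homeomorphism of $\Sp^{n+2}$ carries one to the other, and a knot is {\it trivial} if it is equivalent to a round sphere. We call a knot {\it tame} if it is the image of a smooth embedding, or of a locally flat PL embedding, of the standard $n$-sphere. A knot is {\it wild at every point} if it is nowhere locally flat; it is then not equivalent to any polyhedron. Our references are \cite{Rol} and \cite{RS}.

A {\it trivial tangle} is a pair homeomorphic to $(\mathbb{D}^{n+2},\mathbb{D}^n)$. Removing a cone neighborhood of a point of a tame knot $K$ from the pair $(\Sp^{n+2},K)$ leaves the {\it canonical tangle} of $K$. Substituting it for a trivial tangle in a knot $K'$, with matching orientations, gives the connected sum $K'\#K$.

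\begin{definition}
Let $\cE(K)$ be the exterior of an oriented tame knot $K$, and let $\mu\subset\partial\cE(K)$ be a meridian. We denote by $\cE^\infty(K)$ the CW complex formed by countably infinitely many copies of $\cE(K)$, all identified along $\mu$.
\end{definition}

The same construction with $r$ copies gives the homotopy type of the complement of the connected sum of $r$ copies of $K$. If $\pi=\pi_1\cE(K)$ and a tilde denotes the infinite cyclic cover, then van Kampen's theorem and the Mayer--Vietoris sequence give
\begin{equation}\label{inv}
\pi_1\cE^\infty(K)=\pi*_{\langle\mu\rangle}\pi*_{\langle\mu\rangle}\cdots,\qquad
H_j(\widetilde{\cE}^\infty(K))=\bigoplus_{1}^{\infty}H_j(\widetilde{\cE}(K))\quad(j\geq1).
\end{equation}

\begin{theo}\label{knots}
Let $K$ be a locally flat $n$-knot.
\begin{enumerate}
\item $K$ has a tubular neighborhood {\rm(\cite{KS}, \cite{FQ})}. In particular its complement has the homotopy type of a finite complex.
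\item If the complement of $K$ has the homotopy type of a circle, then $K$ is trivial {\rm(\cite{Pap}, \cite{FQ}, \cite{Sta})}.
\end{enumerate}
\end{theo}

From now on $N=n+3$. We write $|xy|$ for the distance in $\HH^N$, $B(x,r)$ for a closed ball, and $\bd F$ for the set of ideal accumulation points of $F$. A set is {\it $c$-quasiconvex} if the segment joining any two of its points stays within $c$ of it. A discrete group is {\it convex cocompact} if it acts cocompactly on a nonempty closed quasiconvex set $X$; then $\Lambda(\Gamma)=\bd X$. Equivalently, it is geometrically finite and has no parabolic elements. A nonelementary group acts minimally on its limit set (see \cite{Kap1}).

We realize $\HH^N$ as the upper sheet of $q=-1$, where
$$q=-\sqrt2\,x_0^2+x_1^2+\cdots+x_N^2 .$$
Let $o$ be its point on the axis $\RR e_0$, so that $T_o\HH^N=\RR^N$ and $\Sp^{n+2}$ is the unit sphere there. Fix a torsion-free subgroup $G$ of finite index in $SO^+(q,\ZZ[\sqrt2])$. If $L\subset\RR^N$ is a rational subspace, the elements of $G$ which fix $L^\perp\subset\RR^N$ pointwise form a cocompact arithmetic lattice of simplest type in the hyperbolic subspace through $o$ tangent to $L$.

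\begin{theo}[\cite{BHW}; \cite{Sco} for surfaces]\label{sep}
In a cocompact arithmetic hyperbolic lattice of simplest type, every convex cocompact subgroup is an intersection of subgroups of finite index.
\end{theo}

For $p\in\HH^N$, let $d_p(\xi,\eta)=2\sin(\frac12\angle_p(\xi,\eta))$ be the visual metric on $\Sp^{n+2}$. We shall use the following standard facts.

\begin{lem}\label{hyp}
\begin{enumerate}
\item[(a)] Let $F$ be closed and convex, let $x$ be its point nearest to $p$, and let $z\in F\cup\bd F$. The point of $[p,z]$ at distance $|px|$ from $p$ is within $2$ of $x$, and all later points are within $2$ of $F$.
\item[(b)] A convex set at distance at least $2$ from $p$ subtends at $p$ an angle less than $\pi/4$.
\item[(c)] Let $\omega$ be the endpoint of the ray from $p$ through $p'$. If a map between subsets of $\Sp^{n+2}$ is $\lambda$-bi-Lipschitz for $d_p$ and changes $d_p(\cdot,\omega)$ by a factor between $1/\lambda$ and $\lambda$, then it is $\lambda^3$-bi-Lipschitz for $d_{p'}$.
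\item[(d)] Given $\lambda$, there are $r_0$ and $\lambda'$ such that a unit speed path which is $\lambda$-bi-Lipschitz on every interval of length at most $r_0$ is $\lambda'$-bi-Lipschitz, and lies within Hausdorff distance $\lambda'$ of the segment joining its ends.
\end{enumerate}
\end{lem}

Parts (a) and (b) are hyperbolic trigonometry. Part (c) follows from the identity $d_{p'}(\xi,\eta)^2=d_p(\xi,\eta)^2/(J(\xi)J(\eta))$, where $J(\xi)=e^{-|pp'|}+\frac12\sinh|pp'|\,d_p(\xi,\omega)^2$. Part (d) is the local-to-global principle for quasigeodesics \cite[Chapter 3]{CDP}.

\section{Sparse polyhedral complexes in $\HH^{N}$}

By a {\it convex polyhedron} we mean a nonempty set cut out of the totally geodesic subspace that it spans by a locally finite family of closed half-spaces. It counts as one of its own faces, and its {\it facets} are its faces of codimension one. If $V$ is a face of $F$, let $F_V\supset F$ be the polyhedron obtained by keeping only the half-spaces of those facets which contain $V$. It is a cone from every point of $V$.

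We will often use the following consequence of the connectedness of convex sets.
\begin{quote}
$(*)$ Let $P\subset P'$ be closed convex sets. If a convex set $U$ meets $P$ and misses the frontier of $P$ in $P'$, then $P\cap U=P'\cap U$.
\end{quote}
For example, if a ball $B$ meets $F$ and all facets of $F$ which meet $B$ contain $V$, then $F\cap B=F_V\cap B$.

\subsection{Fans}

For $x\in\HH^N$ write $x'=(x_1,\ldots,x_N)$. A closed cone $\kappa\subset\RR^N$ determines the hyperbolic cone $[\kappa]=\{x:x'\in\kappa\}$. Consider a finite family of convex polyhedral cones $\kappa$, closed under passing to faces, any two of which meet in a common face. The family of the $[\kappa]$, or its image under an isometry, will be called a {\it fan}. Its smallest member is a totally geodesic subspace, the {\it spine}. The isometries which preserve every cone of a fan act transitively on its spine.

\begin{lem}\label{hoff}
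For any finite family of convex polyhedral cones $\kappa$ there is $c\geq1$ with the following property. If some of the cones $[\kappa]$ meet $B(x,r)$, then their intersection meets $B(x,\min\{cr,r+c\})$.
\end{lem}

\begin{proof}
Minimizing the distance from $x$ along each ray of $[\kappa]$ gives $\sinh d(x,[\kappa])=\mathrm{dist}(x',\kappa)$. By Hoffman's bound for linear inequalities \cite{Hof}, there is $c\geq 1$ with $\mathrm{dist}(x',\bigcap\kappa_i)\leq c\max\mathrm{dist}(x',\kappa_i)$ for every subfamily. Finally, $c\sinh r$ is at most $\sinh(cr)$ and at most $\sinh(r+c)$.
\end{proof}

\subsection{The embedding theorem}

A {\it complex} is a connected space $Z$ with a continuous map $D:Z\to\HH^N$ and a locally finite cover by closed sets, called {\it faces}, as follows. The map $D$ identifies each face with a convex polyhedron, the faces of this polyhedron are faces of $Z$, and the relative interiors of the faces partition $Z$. The {\it carrier} of a point is the smallest face containing it. We give $Z$ the induced path metric $d_Z$, which we assume to be proper. All our complexes will be coverings of compact ones, so this will be automatic.

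\begin{definition}
Let $\cC$ be a finite set of fans. A complex is {\rm of type $\cC$} if, for every face $V$, the map $F\mapsto F_V$ is a bijection from the faces containing $V$ onto a fan congruent to a member of $\cC$. We put $C_V=\bigcup_{F\supset V}F_V$.

A family of faces is {\rm $R$-sparse} if, for every ball $B\subset\HH^N$ of radius $R$, its members whose images meet $B$ contain a common face. The complex is {\rm locally $R$-sparse} if the family of faces of each single face is $R$-sparse. It is {\rm $R$-sparse} if $D$ is injective and the family of all its faces is $R$-sparse.
\end{definition}

Let $c$ be a constant for which Lemma \ref{hoff} holds for the fans in $\cC$.

\begin{lem}\label{near}
In a complex of type $\cC$, consider either the faces of one face, or all the faces if $D$ is injective. Suppose that this family is $R$-sparse and that $r+c\leq R$. If some of its members meet $B(x,r)$, then their intersection meets $B(x,r+c)$.
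\end{lem}

\begin{proof}
Let $V$ be a face common to all members which meet $B=B(x,R)$. Each such member $F$ satisfies $F\cap B=F_V\cap B$, by $(*)$. Apply Lemma \ref{hoff} to the cones $F_V$.
\end{proof}

\begin{prop}\label{embed}
There is $c'$, depending only on $\cC$, such that for every $R$ there is $R'$ with the following property. Every locally $R'$-sparse complex $Z$ of type $\cC$ is $R$-sparse, $D$ is a $c'$-bi-Lipschitz embedding, and $D(Z)$ is closed and $c'$-quasiconvex.
\end{prop}

\begin{proof}
Let $r\geq1$, put $a=2c+3$, and let $R'$ be large in terms of $r$ and $\cC$. Fix $z\in Z$ and write $U(t)$ for the closed $d_Z$-ball of radius $t$ about $z$. The least dimension of a face meeting $U(t)$ is a nonincreasing function of $t$. Hence it takes the same value at $\rho$ and at $4a\rho$ for some $\rho\in[r,(4a)^{N}r]$. Let $V$ be a face of this dimension which meets $U(\rho)$, say at $v$. Then $V$ is the carrier of $v$.

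{\it Claim: every face meeting $U(a\rho)$ contains $V$.} Otherwise some path from $v$ of length at most $(a+1)\rho$ reaches a point whose carrier does not contain $V$. Such points form a closed set; let $p$ be the first one on the path and let $E$ be its carrier. By local finiteness $p$ lies in a face $F\supset V$. The faces $E$ and $V$ of $F$ both meet $B(Dv,(a+1)\rho)$. By Lemma \ref{near}, $E\cap V$ contains a point within $(a+1)\rho+c$ of $v$ in the convex set $F$. So $E\cap V$ is a proper face of $V$ which meets $U(4a\rho)$. This contradiction proves the claim.

Now let $x,y\in U(\rho)$ have carriers $F,F'$, and put $\ell=|Dx\,Dy|\leq2\rho$. We have $F_V\cap F'_V=E_V$ for a face $E$ with $V\subset E\subset F\cap F'$. By Lemma \ref{hoff} there is $w\in E_V$ with $|Dx\,w|\leq c\ell$, so $w\in B=B(Dv,(2c+2)\rho)$. A facet of $E$ which meets $B$ also meets $U(a\rho)$, and therefore contains $V$. Thus $w\in D(E)$ by $(*)$. Joining $x$ to $y$ through this point of $E$ gives $d_Z(x,y)\leq(2c+1)\ell$.

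Consequently $D$ is $(2c+1)$-bi-Lipschitz on every ball of radius $r$. For large $r$ we may apply Lemma \ref{hyp}(d) to the images of the geodesics of $Z$. This gives the assertions about $D$ and $D(Z)$, with $c'$ independent of $r$. Finally, the faces which meet a ball of radius $R$ in $\HH^N$ meet a $d_Z$-ball of radius $2c'R$. If $r\geq2c'R$, they have a common face by the claim.
\end{proof}

When $D$ is an embedding we identify $Z$ with its image. A nonempty intersection of faces is then a convex union of faces, and hence a face.

\section{Construction of the group and of the limit knot}

This section and the next two are devoted to the following result.

\begin{theo}\label{main}
Let $n\geq1$, let $K\subset\Sp^{n+2}$ be a tame $n$-knot and let $\varepsilon>0$. There is a torsion-free convex cocompact Kleinian group $\Gamma$, isomorphic to the fundamental group of a closed aspherical $(n+1)$-manifold, whose limit set $\Lambda\subset\Sp^{n+2}$ has the following properties.
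\begin{enumerate}
\item There is a homeomorphism $\phi:K\to\Lambda$ which moves no point by more than $\varepsilon$, and the Hausdorff dimension of $\Lambda$ is less than $n+\varepsilon$.
\item $\phi$ is a uniform limit of embeddings whose images are connected sums of copies of $K$.
\item $\Sp^{n+2}-\Lambda$ is homotopy equivalent to $\cE^\infty(K)$.
\item If $K$ is nontrivial, then $\Lambda$ is wild at every point.
\end{enumerate}
In particular, for every $n\geq1$ there are infinitely many inequivalent wild $n$-knots which are limit sets of convex cocompact Kleinian groups.
\end{theo}

The plan is to place the cone over $K$ in a closed manifold $Y\subset\RR^N$ made of parallelotopes, and to replace each parallelotope by a very large hyperbolic manifold with the same corners.

\subsection{A cubulated manifold associated to $K$}

Choose an oriented Seifert hypersurface $A$ for $K$, smooth or locally flat PL. After an arbitrarily small ambient homeomorphism, we may assume that $K\subset A$ are locally flat subcomplexes of a triangulation of $\Sp^{n+2}$ by spherical simplices. Moving the vertices slightly, we may also assume that they are the directions of vectors $u_j\in\mathbb{Q}^N$. We regard a simplex as a set of indices $j$, possibly empty.

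Every vector of $\RR^N$ can be written uniquely as $\sum t_ju_j$, with $t_j\geq0$ and with the support of $(t_j)$ a simplex. The vectors with $\max t_j=1$ form a polyhedral sphere, which is a cubical subdivision of our triangulation. Let $K'\subset A'$ be its parts corresponding to $K\subset A$, and let
$$Y=A'\cup(\mbox{the union of the segments from $0$ to $K'$}).$$
This is a polyhedral complex whose cells are the parallelotopes
$$Q(\rho,\tau)=\Big\{\sum_{j\in\rho}u_j+\sum_{j\in\tau}t_ju_j:\ 0\leq t_j\leq1\Big\},$$
where $\rho\cap\tau=\emptyset$, $\rho\cup\tau\in A$, and either $\rho\neq\emptyset$ or $\tau\in K$. We call $\tau$ the {\it direction} of this cell.

\begin{lem}\label{Y}
$Y$ is a closed oriented PL $(n+1)$-manifold. It is locally flat in $\RR^N$ except possibly at $0$, where its link is $K$.
\end{lem}

\begin{proof}
$Y$ is the union of $A'$ and a ball along their common boundary. There is a PL homeomorphism $\RR^N-\{0\}\to\Sp^{n+2}\times(0,\infty)$ which takes $Y-\{0\}$ to $(A\times\{1\})\cup(K\times(0,1])$. The latter is locally flat, also along $K\times\{1\}$, where it is locally the product of $\RR^n$ with a bent line in $\RR^3$.
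\end{proof}

For each cell $Q$ of $Y$, the tangent cones along $Q$ of the cells containing $Q$ define a fan. Let $\cC$ be the set of these fans. The ideal boundary of each of them, seen from a point of its spine, is the link of a point in $Y$. It is $K$ for $Q=\{0\}$, and an unknotted PL $n$-sphere for all other cells.

\subsection{Arithmetic manifolds with wide collars}

For $\sigma\in A$, let $\HH_\sigma$ be the totally geodesic subspace through $o$ tangent to the span of the $u_j$, $j\in\sigma$. Let $G_\sigma\subset G$ be its cocompact lattice, as in section 2. Thus $\HH_\emptyset=\{o\}$ and $G_\emptyset=\{1\}$. If $\tau,\tau'\subset\sigma$, then $G_\tau\subset G_\sigma$ and $\HH_\tau\cap\HH_{\tau'}=\HH_{\tau\cap\tau'}$.

\begin{definition}
An {\rm $R$-system} is a family of subgroups of finite index $\Gamma_\sigma\subset G_\sigma$, $\sigma\in A$, such that $\Gamma_\tau\subset\Gamma_\sigma$ for $\tau\subset\sigma$, and such that for all $\tau,\tau'\subset\sigma$ and $\gamma\in\Gamma_\sigma$,
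\begin{equation}\label{P}
d(\HH_\tau,\gamma\HH_{\tau'})\leq R\quad\Longrightarrow\quad\gamma\in\Gamma_\tau\Gamma_{\tau'}.
\end{equation}
\end{definition}

Given such a system, put $M_\sigma=\Gamma_\sigma\backslash\HH_\sigma$. By (\ref{P}), the closed manifolds $M_\tau$, $\tau\subset\sigma$, are embedded in $M_\sigma$, and $M_\tau\cap M_{\tau'}=M_{\tau\cap\tau'}$. The hypersurface $M_{\sigma-j}$ is two-sided; we call the side into which $u_j$ points {\it positive}. The lifts of these hypersurfaces to $\HH_\sigma$ are the {\it walls}. They cut $\HH_\sigma$ into convex polyhedra, the {\it chambers}. The faces of a chamber are translates of chambers of the spaces $\HH_\tau$, $\tau\subset\sigma$.

\begin{lem}\label{chambers}
There is $c_0$, depending only on the vectors $u_j$, such that in an $R$-system the faces of any chamber form an $(R/2-c_0)$-sparse family.
\end{lem}

\begin{proof}
Let $c$ be the constant of Lemma \ref{hoff} for the subspaces $\HH_\tau$, $\tau\subset\sigma$, and the orthants that they bound. It suffices to consider balls centered at points $x\in\HH_\sigma$. Put $r=R/2-Nc$. We show that for some $\gamma\in\Gamma_\sigma$, every wall meeting $B(x,r)$ is one of the $\gamma\HH_{\sigma-j}$.

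Start with the subspace $\gamma\HH_\tau=\HH_\sigma$. Suppose that $\gamma\HH_\tau$ meets $B(x,r+tc)$, with $t\leq N$, and consider a wall meeting $B(x,r)$. By (\ref{P}) it has the form $\gamma\alpha\HH_{\sigma-j}$ with $\alpha\in\Gamma_\tau$. If $j\notin\tau$, it equals $\gamma\HH_{\sigma-j}$. If $j\in\tau$, we replace $\gamma\HH_\tau$ by its intersection $\gamma\alpha\HH_{\tau-j}$ with the wall, which meets $B(x,r+(t+1)c)$, and start again. This can happen at most $N$ times.

Inside $B(x,r)$ a chamber therefore coincides with an orthant. By Lemma \ref{hoff}, those of its faces which meet $B(x,r-c-1)$ have a common point.
\end{proof}

\begin{prop}\label{systems}
$R$-systems exist for every $R$.
\end{prop}

\begin{proof}
We show by induction on $s$ that, for every $R$, the groups can be chosen for all simplices with at most $s$ vertices. The case $s=0$ is trivial. Choose an $R'$-system for the simplices with fewer than $s$ vertices, with $R'$ much larger than $R$, and let $\sigma$ have $s$ vertices.

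Glue the manifolds $M_\tau$, $\tau\subsetneq\sigma$, along their inclusions, obtaining a compact connected space $\hat Z$. Its natural map to $G_\sigma\backslash\HH_\sigma$ lifts to a map $D:Z\to\HH_\sigma$ on the universal cover. This map is equivariant for a homomorphism of $\pi_1\hat Z$ onto the group $\Pi$ generated by the $\Gamma_\tau$. It takes each component of the preimage of $M_\tau$ isometrically onto a $\Pi$-translate of $\HH_\tau$. The chambers of these components make $Z$ a complex. Its fans consist of orthants bounded by the hyperplanes $\HH_{\sigma-j}$, so its type does not depend on $R'$.

By Lemma \ref{chambers} and Proposition \ref{embed}, if $R'$ is large then $Z$ is embedded, quasiconvex and $R$-sparse. In particular $\Pi\cong\pi_1\hat Z$ is convex cocompact. Suppose that $\gamma\in\Pi$, $\tau,\tau'\subsetneq\sigma$ and $d(\HH_\tau,\gamma\HH_{\tau'})\leq R$. By sparseness $\HH_\tau$ and $\gamma\HH_{\tau'}$ have a common point, which projects into $M_{\tau\cap\tau'}\subset\hat Z$. Lift a path in $M_{\tau\cap\tau'}$ from this projection to the base point $M_\emptyset$. The lift stays in both subspaces, and ends at a point $\alpha o=\gamma\alpha'o$ with $\alpha\in\Gamma_\tau$ and $\alpha'\in\Gamma_{\tau'}$. Since $G$ acts freely, $\gamma\in\Gamma_\tau\Gamma_{\tau'}$.

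By cocompactness, the elements $\gamma\in G_\sigma$ with $d(\HH_\tau,\gamma\HH_{\tau'})\leq R$ form finitely many double cosets $\Gamma_\tau\gamma\Gamma_{\tau'}$. We have just seen that all of them except $\Gamma_\tau\Gamma_{\tau'}$ miss $\Pi$. By Theorem \ref{sep} (which is obvious for $s=1$), there is a subgroup of finite index $\Gamma_\sigma\supset\Pi$ which omits a representative of each of these other double cosets, for all $\tau,\tau'\subsetneq\sigma$. It then misses them entirely, so (\ref{P}) holds. If $\tau$ or $\tau'$ equals $\sigma$, there is nothing to check.
\end{proof}

\subsection{The group}

Fix an $R'$-system. Let $P_\tau$ be the compact hyperbolic manifold with corners, possibly disconnected, obtained by cutting $M_\tau$ along all the $M_{\tau-j}$. For each $j\in\tau$ its boundary contains two copies of $P_{\tau-j}$, one on each side of the cut. We associate the copy on the positive side with the facet $t_j=0$ of a parallelotope of direction $\tau$, and the other with the facet $t_j=1$. These copies intersect in the same pattern as the facets of the parallelotope. We can therefore replace every cell of $Y$ of direction $\tau$ by a copy of $P_\tau$, and glue the copies as the cells are glued. The origin is replaced by a single point. Let $\hat X$ be the component of the resulting space which contains this point.

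The maps $P_\tau\to M_\tau\to G\backslash\HH^N$ fit together. They lift to a map $D:X\to\HH^N$ on the universal cover of $\hat X$, which we normalize so that a vertex over the origin goes to $o$. The universal cover of a component of $P_\tau$ is a chamber, so $X$ is a complex whose faces are translates of chambers.

Consider a face $V$ lying over a cell $Q$ of direction $\tau$. A cell $Q'\supset Q$ is obtained by extending $Q$ in the directions $\epsilon_ju_j$, for certain indices $j\notin\tau$ and signs $\epsilon_j$. By our convention on sides, the corresponding face of $X$ has along $V$ the cone
$$\Big[\sum_{j\in\tau}\RR u_j+\sum\RR_{\geq0}\,\epsilon_ju_j\Big],$$
moved by an element of $G$ which is the same for all $Q'$. This is the tangent cone of $Q'$ along $Q$. Hence $X$ is of type $\cC$. In particular $\hat X$ is a closed PL manifold, and it inherits an orientation from $Y$. Lemma \ref{chambers} and Propositions \ref{embed} and \ref{systems} now give the following, after enlarging $c$.

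\begin{prop}\label{X}
There is $c$, depending only on $\cC$, such that for every $R$ the construction can be made so that $X$ is embedded in $\HH^N$, $R$-sparse and $c$-quasiconvex. Then $\Gamma=\pi_1\hat X$ is a convex cocompact subgroup of $G$, with limit set $\Lambda=\bd X$.
\end{prop}

By Lemma \ref{Y}, $X$ is locally flat away from the orbit $\Gamma o$. At each point of this orbit its link is $K$, with the same orientation.

\subsection{Description of the limit set}

We write $O(1)$ for quantities bounded in terms of $\cC$ alone, and $O(T)$ for $O(1)\cdot T$. We first choose a number $T$, large in terms of $\cC$ and $\varepsilon$, and then $R$ in Proposition \ref{X}, large in terms of $T$. Thus faces which meet a ball of radius $O(T)$ have a common face. Let $k$ be the largest number of cones in a fan of $\cC$, and put $g=c+4$. We assume $T\geq kg$.

The {\it height} of a point is its distance from $o$. For a face $F$, let $x_F$ be its point of least height, and let $b(F)$ be this height. Suppose that $E$ and $F$ meet and that $b(E)\leq b(F)$. Applying Lemma \ref{hyp}(a) to the segment from $o$ to a common point, and then Lemma \ref{near}, we find
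\begin{equation}\label{meet}
|x_Ex_F|\leq b(F)-b(E)+4,\qquad b(E\cap F)\leq b(F)+g.
\end{equation}

\noindent{\bf Stage I. Approximations with finitely many faces.}

For $i\geq0$, let $\cS_i$ be the smallest set of faces which contains all those with $b\leq iT$ and obeys the rule
\begin{equation}\label{rule}
F\in\cS_i,\quad E\cap F\neq\emptyset,\quad b(E)\leq b(F)+g\quad\Longrightarrow\quad E\in\cS_i.
\end{equation}
Then $\cS_i\subset\cS_{i+1}$, and $\cS_i$ is closed under passing to larger faces. By (\ref{meet}) it is also closed under nonempty intersections.

{\it Every face in $\cS_i$ has $b\leq iT+kg$; in particular $\cS_i$ is finite.} Indeed, take a shortest chain $F_0,\ldots,F_s$ which leads by the rule from a face with $b\leq iT$ to the given face. Its members are distinct, and $iT<b(F_t)\leq iT+tg$ for $t\geq1$. If $s>k$, then by (\ref{meet}) the faces $F_1,\ldots,F_{k+1}$ meet a ball of radius $O(1)$, so they have a common face. This is impossible, since a face lies in at most $k$ faces. Hence $s\leq k$.

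For $F\in\cS_i$, let $F^i\supset F$ be the polyhedron obtained by keeping only the half-spaces of those facets which belong to $\cS_i$. Put
$$X_i=\bigcup_{F\in\cS_i}F^i,\qquad\Lambda_i=\bd X_i .$$
All faces which meet $B(o,R)$ contain the vertex $o$. So $X_0=C_o$ and $\Lambda_0=K$. We need two properties of the polyhedra $F^i$.

\begin{enumerate}
\item[(i)] {\it If $E\in\cS_i$ is a facet of $F$, then the points of $F^i$ in the span of $E$ belong to $E^i$.} In fact, a facet of $E$ which belongs to $\cS_i$ is the intersection of $E$ with another facet of $F$, and the latter also belongs to $\cS_i$.

\item[(ii)] {\it If $z\in F^i\cup\bd F^i$, then the point of $[o,z]$ at height $\min\{|oz|,iT\}$ is within $O(1)$ of $F$.} By (\ref{rule}), the facets of $F$ through $x_F$ are in $\cS_i$. So $F^i$ agrees with $F$ near $x_F$, and $x_F$ is also the point of least height in $F^i$. By $(*)$, $F^i$ and $F$ agree in $B(o,iT)$, which settles the case $|oz|\leq iT$. Otherwise apply Lemma \ref{hyp}(a) to $F^i$. If $b(F)\geq iT-2$, the point at height $b(F)=iT+O(1)$ is within $2$ of $x_F$. If not, the point at height $iT-2$ is within $2$ of $F^i\cap B(o,iT)\subset F$.
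\end{enumerate}

\noindent{\bf Stage II. Comparison of $X_i$ with $X_{i+1}$.}

Call the faces in $\cS_{i+1}-\cS_i$ {\it new}. They satisfy $iT<b\leq(i+2)T$, and there are none unless $iT>R-2T$. Let $V$ be a minimal new face. Since $\cS_i$ is closed under passing to larger faces, $V$ is minimal in $\cS_{i+1}$. As $\cS_{i+1}$ is closed under intersections, sparseness gives
\begin{equation}\label{min}
\mbox{every face in $\cS_{i+1}$ which meets $B(x_V,R)$ contains $V$.}
\end{equation}
By quasiconvexity, the point of $[o,x_V]$ at height $iT-c$ is within $c$ of a face of $\cS_i$. That face contains $V$, by (\ref{min}). Let $W=W(V)\in\cS_i$ be the intersection of all faces of $\cS_i$ containing $V$. A face containing $V$ is new exactly when it does not contain $W$.

Let $E\supset V$ be new. By (\ref{rule}), $b(E)>b(W)+g$. By (\ref{meet}), $|x_Ex_V|=O(T)$. The facets of $E$ through $x_E$ are in $\cS_{i+1}$, so they contain $V$ by (\ref{min}). Hence $x_E$ is also the point of least height in $E_V$.

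Let $\beta$ be the least value of $b(E)$ among the new faces $E\supset V$. Then $b(W)+g<\beta\leq b(V)$ and $\beta>iT$. Choose $y\in[x_W,x_V]\subset W$ at height $\beta-g/2$. Let $H_V$ be the closed half-space containing $x_V$ whose boundary is orthogonal to $[x_W,x_V]$ at $y$, and put $\Delta_V=\bd H_V$. The cones $E_V$ just considered contain $x_V$, the ball $B(o,b(W))$ contains $x_W$, and all these sets are at distance at least $2$ from $y$. So Lemma \ref{hyp}(b) gives:
\begin{enumerate}
\item[(iii)] for every new $E\supset V$, the cone $E_V$ lies in the interior of $H_V$;
\item[(iv)] $B(o,b(W))$ misses $H_V$, and $\angle_y(o,z)\geq\pi/4$ for all $z\in H_V\cup\Delta_V$.
\end{enumerate}
By (iv), each such segment $[o,z]$ passes within $O(1)$ of $y$. Therefore the round ball $\Delta_V$ lies within $d_o$-distance $O(1)e^{-iT}$ of the direction of $x_V$.

Let $H_V^+$ be the half-space containing $x_V$ whose boundary is orthogonal to $[o,x_V]$ at height $(i-1)T$. Its ideal boundary is a round ball of radius comparable to $e^{-(i-1)T}$, whose interior we call $\Delta_V^+$. As $T$ is large, $H_V\subset H_V^+$. For $z\in H_V^+$, the points of $[o,z]$ with heights between $(i-1)T$ and $(i+1)T$ are within $O(T)$ of $x_V$. By (\ref{min}), the sets $H_V^+$ for different minimal new faces $V$ are therefore disjoint, and so are the $\Delta_V^+$.

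\begin{lem}\label{compare}
\begin{enumerate}
\item[(a)] In $H_V^+$ we have $X_i=C_W$ and $X_{i+1}=C_V$.
\item[(b)] Outside $H_V$, the sets $C_V$, $C_W$ and $\bigcup_{F\supset W}F_V$ coincide.
\item[(c)] Outside the union of all the $H_V$, we have $X_i=X_{i+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $(j,V')$ be $(i,W)$ or $(i+1,V)$. If $F\in\cS_j$ and $F^j$ meets $H_V^+$, then by (ii) the face $F$ comes within $O(T)$ of $x_V$. By (\ref{min}) it contains $V$, and hence $V'$. Conversely, let $F\supset V'$. Then $F\in\cS_j$ and $x_V\in F^j\subset F_{V'}$. By (i), the frontier of $F^j$ in $F_{V'}$ is covered by sets $E^j$ with $E\not\supset V'$, and we have just seen that these miss $H_V^+$. By $(*)$, $F^j$ and $F_{V'}$ agree in $H_V^+$.

(b) By (iii), only the faces $F\supset W$ contribute to $C_V-H_V$. For such a face, $F_V\subset F_W$, and the frontier of $F_V$ in $F_W$ is covered by cones $E_V$ with $E$ new. The complement of $H_V$ is convex, misses these cones and contains $x_W\in F_V$. Apply $(*)$.

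(c) The complement $U$ of the union of the $H_V$ is convex. A new face $E$ contains a minimal new face $V$, so $E^{i+1}\subset E_V$ misses $U$. Let $F\in\cS_i$. By (i), the frontier of $F^{i+1}$ in $F^i$ is covered by sets $E^{i+1}$ with $E$ new. Moreover $x_F\in U$: if $x_F$ were in $H_V$, the proof of (a) would give $F\supset W$ and so $b(F)\leq b(W)$, contrary to (iv). By $(*)$, $F^{i+1}\cap U=F^i\cap U$.
\end{proof}

\noindent{\bf Stage III. The homeomorphisms $\Lambda_i\to\Lambda_{i+1}$.}

\begin{lem}\label{step}
There are $\lambda=O(1)$ and homeomorphisms $h_i:\Lambda_i\to\Lambda_{i+1}$ which are $\lambda$-bi-Lipschitz for $d_o$ and move points by at most $O(1)e^{-iT}$. The knot $\Lambda_{i+1}$ is the connected sum of $\Lambda_i$ with one copy of $K$ for each new vertex in $\Gamma o$.
\end{lem}

\begin{proof}
Fix a minimal new face $V$, and view the ideal sphere from $x_V$. Then $\bd C_V$ and $\bd C_W$ are PL $n$-spheres. Both contain $\Sigma=\bigcup_{F\supset W}\bd F_V$. This set is a cone neighborhood in $\bd C_V$ of any relative interior point of $\bd W_V$, so it is a PL $n$-ball. By Newman's theorem \cite[Chapter 3]{RS}, the closure of its complement in either sphere is a PL ball. Hence the identity of $\Sigma$ extends to a PL homeomorphism
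$$h_V:\bd C_W\longrightarrow\bd C_V .$$
Up to isometry there are only finitely many configurations consisting of a fan of $\cC$, one of its cones and a point of its spine. So we may choose $h_V$ to be $O(1)$-bi-Lipschitz for $d_{x_V}$. By Lemma \ref{compare}(b), $h_V$ is the identity outside $\Delta_V$, and maps points of $\Delta_V$ to points of $\Delta_V$.

The ray from $x_V$ through $y$ lies in $W_V$, so $h_V$ fixes its endpoint. By Lemma \ref{hyp}(c), $h_V$ is $O(1)$-bi-Lipschitz for $d_y$. By (iv), the $d_y$-distance from the endpoint of the ray from $y$ through $o$ varies on $\Delta_V$ by a factor less than $3$. A second application of Lemma \ref{hyp}(c) shows that $h_V$ is $O(1)$-bi-Lipschitz for $d_o$.

Let $h_i$ be $h_V$ on each $\Lambda_i\cap\Delta_V$, and the identity elsewhere. By Lemma \ref{compare} it is a bijection onto $\Lambda_{i+1}$, and it moves points by at most $O(1)e^{-iT}$. Let $\xi\in\Lambda_i\cap\Delta_V$ and $\eta\in\Lambda_i$. If $\eta\in\Delta_V^+$, then $h_i=h_V$ at both points. Otherwise $d_o(\xi,\eta)$ is at least a fixed multiple of $e^{-(i-1)T}$, so for large $T$ the map $h_i$ changes it by a factor between $1/2$ and $2$. This proves the bi-Lipschitz bound.

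Finally, view the sphere from $y$. Then $\Delta_V$ and its complementary ball are hemispheres, centered at the ends of a line in the spine of $C_W$. Each of them is a cone neighborhood of its center for the unknotted sphere $\bd C_W$, and so meets that sphere in a trivial tangle. By Lemma \ref{compare}(b), $\Delta_V$ then meets $\bd C_V$ in the canonical tangle of $\bd C_V$. Thus $\Lambda_{i+1}$ arises by substituting this tangle for a trivial one in each $\Delta_V$. All orientations are induced by that of $X$. The knot $\bd C_V$ is $K$ if $V$ is a vertex in $\Gamma o$, and is trivial otherwise.
\end{proof}

\noindent{\bf Stage IV. Passage to the limit.}

\begin{theo}\label{sphere}
If $T$ and then $R$ are large enough, $\Lambda$ satisfies assertions 1 and 2 of Theorem \ref{main}.
\end{theo}

\begin{proof}
By Lemma \ref{step}, the homeomorphisms $\phi_i=h_{i-1}\circ\cdots\circ h_0:K\to\Lambda_i$ converge uniformly to a map $\phi$. For all $i$ and all $\xi,\eta\in K$,
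$$\lambda^{-i}d_o(\xi,\eta)-O(1)e^{-iT}\ \leq\ d_o(\phi\xi,\phi\eta)\ \leq\ \lambda^{i}d_o(\xi,\eta)+O(1)e^{-iT}.$$
If $e^T>\lambda$, the left side is positive for $\xi\neq\eta$ and large $i$. So $\phi$ is an embedding. On the right side choose $i$ with $(\lambda e^T)^{-i}$ comparable to $d_o(\xi,\eta)$. This shows that $\phi$ is H\"older with exponent $T/(T+\log\lambda)$. Hence $\phi(K)$ has Hausdorff dimension at most $n(1+T^{-1}\log\lambda)$, which is less than $n+\varepsilon$ for large $T$. Since $h_i$ is the identity for $iT\leq R-2T$, the map $\phi$ is as close to the inclusion as we wish when $R$ is large.

It remains to show that $\phi(K)=\Lambda$. By (ii), the ray from $o$ to any point of $\Lambda_i$ is within $O(1)$ of $X$ at height $iT$. Therefore $\phi(K)\subset\bd X=\Lambda$. Conversely, every vertex $V\neq o$ of $X$ is a minimal new face at some stage $i$. The ball $\Delta_V$ meets $\Lambda_{i+1}$, because $\Sigma\neq\bd C_V$. So the direction of $V$ is within $O(1)e^{-iT}$ of $\phi(K)$. Every point of $\Lambda$ is a limit of vertices in $\Gamma o$, and hence belongs to $\phi(K)$.
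\end{proof}

In particular $\Gamma$ is nonelementary and Kleinian.

\section{The complement of the limit knot}

Let $\cN$ be the preimage in $\HH^N$ of a regular neighborhood of the compact submanifold $\hat X$ of $\Gamma\backslash\HH^N$. We first compare $\Omega(\Gamma)=\Sp^{n+2}-\Lambda$ with $\partial\cN$.

\begin{lem}\label{collar}
$X$ is contractible, and $\Omega(\Gamma)$ is homotopy equivalent to $\partial\cN$.
\end{lem}

\begin{proof}
Let $f=d(\cdot,X)$. We claim that $f$ has no critical points outside $X$. That is, at each $x\notin X$ some direction makes an acute angle with all the shortest segments from $x$ to $X$.

Suppose that $f(x)<R$. Let $V$ be a common face of the faces meeting $B(x,R)$, and let $v\in V$. If $p\neq v$ is a point of $X$ nearest to $x$, then a face $F$ containing $p$ agrees near $p$ with $F_V$. This cone contains the ray from $v$ through $p$. So the triangle $vpx$ has a right angle at $p$, and an acute angle at $x$. Thus the direction of $v$ works. If $f(x)\geq R$, the segment joining any two nearest points stays at distance at least $R-c\geq2$ from $x$. By Lemma \ref{hyp}(b), the direction of any nearest point works.

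The function $f$ descends to a proper function on $\Gamma\backslash\HH^N$. By the isotopy lemma for distance functions \cite{Gro}, $f:\HH^N-X\to(0,\infty)$ is topologically the projection of a product. Consequently all inclusions are homotopy equivalences within each of the three nested families
$$\{f<t\},\qquad\{0<f<t\}\qquad(0<t\leq\infty),\qquad\qquad\{f>t\}\qquad(0\leq t<\infty).$$
If two nested families with this property are interleaved, the inclusions between them are homotopy equivalences as well. For small $t$, the first family is interleaved with the interiors of shrinking regular neighborhoods of $X$, by cocompactness. The second is interleaved with the same sets with $X$ removed. This gives $X\simeq\HH^N$ and $\partial\cN\simeq\HH^N-X$.

The convex hull of $\Lambda$ is at finite Hausdorff distance from $X$. So for large $t$ the third family is interleaved with the complements of the closed metric neighborhoods of the hull. The outward normal rays identify these complements with nested collars $\Omega(\Gamma)\times(t,\infty)$. Hence $\HH^N-X\simeq\Omega(\Gamma)$.
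\end{proof}

Since $X$ is contractible, the closed manifold $\hat X$ is aspherical.

\begin{theo}\label{complement}
$\Omega(\Gamma)$ is homotopy equivalent to $\cE^\infty(K)$.
\end{theo}

\begin{proof}
Choose small, disjoint, equivariant cone neighborhoods $\mathbb{B}_v$ of the points $v\in\Gamma o$. Each $K_v=X\cap\partial\mathbb{B}_v$ is a copy of the knot $K$. Let $X^\circ$ be $X$ minus the interiors of these balls. It is locally flat of codimension two, so it has a normal disk bundle \cite{Wall}. We may take for $\cN$ the union of this bundle and the balls. Then $\partial\cN$ is a circle bundle over $X^\circ$, to which a copy of $\cE(K)$ is attached, for each $v$, along the restriction of the bundle to $K_v$. The fibers are meridians.

Joining the spheres $K_v$ to a base point by suitable arcs gives a homotopy equivalence $\bigvee_vK_v\to X^\circ$. For $n=1$ this holds because $X$ is a plane. For $n\geq2$, $X^\circ$ is simply connected and the map is an isomorphism on homology, because $X$ is contractible. The pullback of the circle bundle to the wedge consists of the boundaries of the exteriors, identified along one fiber. Hence $\partial\cN\simeq\cE^\infty(K)$, and Lemma \ref{collar} finishes the proof.
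\end{proof}

\section{Wildness}

\begin{theo}\label{wild}
If $K$ is nontrivial, then $\Lambda$ is wild at every point.
\end{theo}

\begin{proof}
The points at which $\Lambda$ is not locally flat form a closed $\Gamma$-invariant set. By minimality this set is either $\Lambda$ or empty. Suppose that it is empty. By Theorems \ref{knots} and \ref{complement}, $\cE^\infty(K)$ has the homotopy type of a finite complex. So its fundamental group is finitely generated, and the homology of its infinite cyclic cover is finitely generated over the Noetherian ring $\ZZ[t,t^{-1}]$.

Now use (\ref{inv}). If $\pi\neq\langle\mu\rangle$, the infinite amalgam is a strictly increasing union of finite amalgams, and is not finitely generated. Hence $\pi=\langle\mu\rangle$, and $\widetilde\cE(K)$ is simply connected. An infinite direct sum of copies of a nonzero module is not finitely generated either, so $\widetilde\cE(K)$ is also acyclic. Thus $\cE(K)$ has the homotopy type of a circle, and $K$ is trivial by Theorem \ref{knots}. This is a contradiction.
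\end{proof}

\begin{coro}\label{many}
For every $n\geq1$, the limit sets constructed above include infinitely many inequivalent wild $n$-knots.
\end{coro}

\begin{proof}
For odd $p\geq3$, let $K$ be obtained by spinning the $(2,p)$ torus knot $n-1$ times. Spinning preserves the knot group \cite{Rol}, so $H_1(\widetilde\cE(K))=\ZZ[t,t^{-1}]/I_p$, where $I_p$ is generated by $(t^p+1)/(t+1)$. By (\ref{inv}) and Theorem \ref{complement}, $I_p$ is also the annihilator of the first homology of the infinite cyclic cover of $\Omega(\Gamma)$. This annihilator is a topological invariant of $\Omega(\Gamma)$, up to exchanging $t$ and $t^{-1}$. The ideals $I_p$ are distinct and are preserved by this exchange.
\end{proof}

\begin{rem}
{\rm For $n\geq3$ there are nontrivial tame $n$-knots with infinite cyclic group \cite{Ker}. They give everywhere wild limit knots with $\pi_1\Omega(\Gamma)=\ZZ$, whose wildness is invisible to the fundamental group.}
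\end{rem}

\begin{rem}
{\rm The bound $n+\varepsilon$ on the Hausdorff dimension cannot be replaced by $n$. By a theorem of Kapovich \cite{Kap2}, the limit set of a nonelementary geometrically finite group is a round sphere whenever its Hausdorff and topological dimensions are equal.}
\end{rem}

Proposition \ref{X}, Lemma \ref{collar}, Theorems \ref{sphere}, \ref{complement} and \ref{wild}, and Corollary \ref{many} together prove Theorem \ref{main}.

\end{document}
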